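\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{A short proof of the Lipschitz subtype theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Causey proved that a uniformly Lipschitz family of maps factors the Hamming cubes exactly when its subtype constants do not tend to zero. We give a short, self-contained proof, in which one inequality on a fixed cube is averaged over copies of that cube in a larger one and then summed over scales. The argument also shows that the subtype constants converge to the best factorization constant.
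\end{abstract}
\maketitle

\section{Introduction}

The Ribe program, which grew out of \cite{Ribe} and is surveyed in \cite{Naor}, seeks to express the local theory of Banach spaces in terms of distances alone. One of its first successes was the theorem of Bourgain, Milman, and Wolfson \cite{BMW} that the Hamming cubes embed almost isometrically into every metric space of trivial metric type. Causey \cite{Causey} extended this theorem from spaces to families of Lipschitz maps, obtaining a non-linear counterpart of results of Beauzamy \cite{Beauzamy} and Hinrichs \cite{Hinrichs} on linear operators. The purpose of this note is to give a simpler proof of Causey's theorem. We begin with the definitions, keeping the notation of \cite{Causey}.

The Hamming cube $2^n=\{\pm1\}^n$ carries the uniform probability measure and the metric
$$\partial(\ee,\delta)=\frac1n|\{i:\ee(i)\neq\delta(i)\}|.$$
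We write $d_i\ee$ for the vertex obtained from $\ee$ by reversing its $i^{th}$ sign. Throughout, $\lambda>0$ and $\FF$ is a collection of $\lambda$-Lipschitz maps between metric spaces, which may vary from map to map. A member $F:X\to Y$ of $\FF$ and a function $f:2^n\to X$ induce two pseudometrics on $2^n$,
$$\varrho_X^f(\ee,\delta)=d_X(f(\ee),f(\delta)),\qquad \varrho_Y^f(\ee,\delta)=d_Y(F(f(\ee)),F(f(\delta))).$$
For $1<p<\infty$, the \emph{subtype constants} $a_n(\FF)$ and $b_{p,n}(\FF)$ are the least non-negative numbers for which all such $F$ and $f$ satisfy
$$\EE\varrho_Y^f(\ee,-\ee)\leqslant a_n(\FF)\Lip(f)$$
and
$$\EE\varrho_Y^f(\ee,-\ee)^p\leqslant b_{p,n}(\FF)^p\,n^{p-1}\sum_{i=1}^n\EE\varrho_X^f(\ee,d_i\ee)^p.$$

Given $c,D>0$, we say that $\FF$ \emph{$(c,D)$-factors} $2^n$ if there are $F:X\to Y$ in $\FF$, $f:2^n\to X$, and $a,b>0$ with
$$\frac aD\,\partial\leqslant\varrho_X^f\leqslant aD\,\partial,\qquad \frac bD\,\partial\leqslant\varrho_Y^f\leqslant bD\,\partial,\qquad b\geqslant ac.$$
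The family \emph{crudely factors the Hamming cubes} if one pair $(c,D)$ works for all $n\in\nn$. It \emph{factors the Hamming cubes} if one $c>0$ works for all $D>1$ and all $n\in\nn$.

\begin{theorem*}[Causey]
For a collection $\FF$ of $\lambda$-Lipschitz maps, these five conditions are equivalent.
\begin{enumerate}[(i)]
\item $\FF$ factors the Hamming cubes.
\item $\FF$ crudely factors the Hamming cubes.
\item $\limsup_n a_n(\FF)>0$.
\item $\limsup_n b_{p,n}(\FF)>0$ for every $1<p<\infty$.
\item $\limsup_n b_{p,n}(\FF)>0$ for at least one $1<p<\infty$.
\end{enumerate}
\end{theorem*}

The implications $(i)\Rightarrow(ii)$ and $(iv)\Rightarrow(v)$ are immediate. If $F,f,a,b$ witness that $\FF$ $(c,D)$-factors $2^n$, then $\varrho_Y^f(\ee,-\ee)\geqslant b/D$ for all $\ee$ and $\Lip(f)\leqslant aD$. Hence
\begin{equation}\label{lower}
a_n(\FF)\geqslant c/D^2,
\end{equation}
which gives $(ii)\Rightarrow(iii)$. Any $f:2^n\to X$ satisfies $\varrho_X^f(\ee,d_i\ee)\leqslant\Lip(f)/n$, so
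$$\EE\varrho_Y^f(\ee,-\ee)\leqslant\bigl(\EE\varrho_Y^f(\ee,-\ee)^p\bigr)^{1/p}\leqslant b_{p,n}(\FF)\Lip(f).$$
Therefore
\begin{equation}\label{compare}
a_n(\FF)\leqslant b_{p,n}(\FF),
\end{equation}
which gives $(iii)\Rightarrow(iv)$.

We need one further observation, which, like the preceding ones, appears in \cite{Causey}. For $M\leqslant N$, a function on $2^M$ can be regarded as a function on $2^N$ which ignores the last $N-M$ coordinates. This changes neither $\EE\varrho_Y^f(\ee,-\ee)^p$ nor $\sum_i\EE\varrho_X^f(\ee,d_i\ee)^p$, so
\begin{equation}\label{pad}
b_{p,M}(\FF)^p\leqslant (N/M)^{p-1}\,b_{p,N}(\FF)^p.
\end{equation}

It remains to prove $(v)\Rightarrow(i)$. Section 2 compares our argument with earlier ones and is not used in the proof. Section 3 contains two elementary lemmas, from which we deduce the implication in Section 4. Section 5 records the sharp constants.

\section{Spaces versus maps; Earlier proofs}

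When $\FF$ consists of identity maps, the theorem rests on two facts from \cite{BMW}. The first is rigidity: an image of the cube whose diagonals are on average nearly as long as its edges permit is nearly a scaled copy of the cube. The second is the submultiplicativity of the type constants, which is proved by averaging over subcubes whose coordinates are blocks of the original coordinates. This scheme goes back to Pisier's work on linear type; see \cite{Mendel} for an exposition.

For general maps submultiplicativity fails, and one must control two pseudometrics together with the ratio of their scales. Causey's proof \cite[Sections 3 and 4]{Causey}, the only earlier proof of $(v)\Rightarrow(i)$ that we know, starts with a nearly extremal function on a large cube and arranges the coordinates in a tree of intervals. Three lemmas on this tree produce a good level and a good interval. A fourth produces a block subcube on which rigidity applies to both pseudometrics and the ratio of the scales is large.

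We keep Causey's plan of applying rigidity to both pseudometrics on block subcubes. The simplification is that the absence of a good cube can be expressed by a single inequality, \eqref{local} below, which is linear in the $p^{th}$ powers of the distances. Such an inequality can be averaged over all subcubes of a given scale, and its error terms telescope as the scale varies. This removes the need for an extremal function, for the tree, and for all four selection lemmas.

The remaining ingredients are known. Lemma \ref{rigid} is the rigidity result of \cite{BMW}, stated for general $p$ in \cite[Theorem 2.1]{Causey}; we prove it here by compactness. Lemma \ref{average} is a symmetrized form of the block averaging in \cite{BMW}. Summing the increments of a bounded monotone quantity over scales is the principle behind the coarse differentiation of Eskin, Fisher, and Whyte \cite{EFW}. It is used in \cite{Causey} as well, and is discussed in general terms in an appendix to \cite{CKN}.

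\section{Rigidity and averaging results}

Fix $1<p<\infty$. For a pseudometric $\varrho$ on $2^n$ and $1\leqslant k\leqslant n$, let $E_k(\varrho)$ be the average of $(\varrho(\ee,\delta)/k)^p$ over all ordered pairs $(\ee,\delta)$ which differ in exactly $k$ coordinates. In particular,
$$E_1(\varrho)=\frac1n\sum_{i=1}^n\EE\varrho(\ee,d_i\ee)^p,\qquad E_n(\varrho)=\frac1{n^p}\,\EE\varrho(\ee,-\ee)^p.$$
Thus the inequality defining $b_{p,n}(\FF)$ reads $E_n(\varrho_Y^f)\leqslant b_{p,n}(\FF)^pE_1(\varrho_X^f)$.

\begin{lemma}\label{rigid}
Let $n\in\nn$.
\begin{enumerate}[(a)]
\item Every pseudometric $\varrho$ on $2^n$ satisfies $E_n(\varrho)\leqslant E_1(\varrho)$.
\item For each $D>1$ there is $\eta=\eta(p,n,D)>0$ with the following property. If $\varrho$ is a pseudometric on $2^n$ with $E_1(\varrho)-E_n(\varrho)<\eta E_1(\varrho)$, then $t=nE_1(\varrho)^{1/p}$ is positive and
$$\frac tD\,\partial\leqslant\varrho\leqslant tD\,\partial.$$
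\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{geodesic} we mean a path $\ee_0,\ldots,\ee_n=-\ee_0$ which reverses the $n$ signs one at a time. On each geodesic, the triangle inequality and convexity give
\begin{equation}\label{path}
\Bigl(\frac{\varrho(\ee_0,\ee_n)}n\Bigr)^p\leqslant\Bigl(\frac1n\sum_{i=1}^n\varrho(\ee_{i-1},\ee_i)\Bigr)^p\leqslant\frac1n\sum_{i=1}^n\varrho(\ee_{i-1},\ee_i)^p.
\end{equation}
A uniformly random geodesic starts at a uniformly random vertex, and each of its steps is a uniformly random edge. Averaging \eqref{path} therefore proves $(a)$.

Suppose that $E_n(\varrho)=E_1(\varrho)=1$. Then both inequalities in \eqref{path} are equalities on every geodesic. By strict convexity, the steps of any one geodesic have equal $\varrho$-length. Two distinct edges with a common vertex lie on a common geodesic, and the cube is connected, so all edges have the same length, which must be $1$. It follows that $\varrho\leqslant n\partial$ and, by equality in \eqref{path}, that $\varrho(\ee,-\ee)=n$ for all $\ee$. Hence
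$$\varrho(\ee,\delta)\geqslant\varrho(\ee,-\ee)-\varrho(\delta,-\ee)\geqslant n-n\partial(\delta,-\ee)=n\partial(\ee,\delta),$$
and so $\varrho=n\partial$.

By $(a)$, the hypothesis of $(b)$ forces $E_1(\varrho)>0$, so by homogeneity it suffices to treat $E_1(\varrho)=1$. This normalization bounds the lengths of the edges, and hence all distances. The pseudometrics satisfying it therefore form a compact subset of $\rr^{2^n\times2^n}$. Let $K$ be the closed subset of those for which $n\partial/D<\varrho<nD\partial$ fails at some pair of distinct vertices. Since $n\partial\notin K$, the previous paragraph shows that the continuous function $E_1-E_n$ is positive on $K$. It is thus bounded below on $K$ by some $\eta>0$, which proves $(b)$.
\end{proof}

For $g:2^n\to2^N$ and a pseudometric $\varrho$ on $2^N$, write $g^*\varrho$ for the pseudometric $(\ee,\delta)\mapsto\varrho(g(\ee),g(\delta))$ on $2^n$.

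\begin{lemma}\label{average}
Let $n,k,N\in\nn$ with $nk\leqslant N$. There is a random map $g:2^n\to2^N$ such that for every pseudometric $\varrho$ on $2^N$,
$$\EE_g E_j(g^*\varrho)=k^pE_{jk}(\varrho)\qquad(1\leqslant j\leqslant n).$$
\end{lemma}

\begin{proof}
Let $\iota:2^n\to2^N$ repeat each coordinate $k$ times and put $1$ in the remaining $N-nk$ places. Let $g=\sigma\circ\iota$, where $\sigma$ is uniformly distributed in the group generated by the sign changes and coordinate permutations of $2^N$. If $\ee$ and $\delta$ differ in $j$ coordinates, then $\iota(\ee)$ and $\iota(\delta)$ differ in $jk$ coordinates. The group acts transitively on the ordered pairs which differ in $jk$ coordinates, so $(g(\ee),g(\delta))$ is uniformly distributed among them. Thus $\EE_g\,\varrho(g(\ee),g(\delta))^p=(jk)^pE_{jk}(\varrho)$. Divide by $j^p$ and average over $(\ee,\delta)$.
\end{proof}

Applying Lemma \ref{rigid}$(a)$ to $g^*\varrho$ and taking expectations, we obtain $E_{nk}(\varrho)\leqslant E_k(\varrho)$ whenever $nk\leqslant N$. In particular, every pseudometric $\varrho$ on $2^N$ satisfies
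\begin{equation}\label{monotone}
E_N(\varrho)\leqslant E_k(\varrho)\leqslant E_1(\varrho)\qquad\text{if $k$ divides $N$.}
\end{equation}

\section{Proof of $(v)\Rightarrow(i)$}

Fix $1<p<\infty$, $c>0$, $D>1$, and $n\in\nn$, and suppose that $\FF$ does not $(c,D)$-factor $2^n$. We will show that
\begin{equation}\label{goal}
\limsup_M b_{p,M}(\FF)\leqslant c.
\end{equation}
This suffices, since under $(v)$ any $c$ with $0<c<\limsup_M b_{p,M}(\FF)$ must then work for all $D>1$ and all $n$.

Let $\eta=\eta(p,n,D)$ be given by Lemma \ref{rigid}, and fix $F:X\to Y$ in $\FF$. For a function $f$ from a cube of any dimension into $X$, put
$$x_k(f)=E_k(\varrho_X^f),\qquad y_k(f)=E_k(\varrho_Y^f),\qquad z_k(f)=\lambda^px_k(f)+y_k(f).$$
Since $F$ is $\lambda$-Lipschitz, $y_k(f)\leqslant\lambda^px_k(f)$.

We claim that every $h:2^n\to X$ satisfies
\begin{equation}\label{local}
y_1(h)\leqslant c^px_1(h)+\frac{z_1(h)-z_n(h)}{\eta}.
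\end{equation}
Omit $h$ from the notation for the moment. The right side is the sum of $c^px_1$, $\lambda^p(x_1-x_n)/\eta$, and $(y_1-y_n)/\eta$, all of which are non-negative by Lemma \ref{rigid}$(a)$. If \eqref{local} failed, then $y_1$ would exceed each of these three terms. As $y_1\leqslant\lambda^px_1$, we would have
$$y_1>c^px_1,\qquad x_1-x_n<\eta x_1,\qquad y_1-y_n<\eta y_1.$$
By Lemma \ref{rigid}$(b)$, applied to $\varrho_X^h$ and to $\varrho_Y^h$, the family $\FF$ would then $(c,D)$-factor $2^n$ with $a=nx_1^{1/p}$ and $b=ny_1^{1/p}$. This proves the claim.

Now let $m\in\nn$, let $N$ be a positive multiple of $n^m$, and let $f:2^N\to X$. For $0\leqslant i<m$, take the random map $g$ of Lemma \ref{average} with $k=n^i$. Apply \eqref{local} to $h=f\circ g$, take expectations, and divide by $k^p$. The result is
$$y_{n^i}(f)\leqslant c^px_{n^i}(f)+\frac{z_{n^i}(f)-z_{n^{i+1}}(f)}{\eta}.$$
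By \eqref{monotone}, $y_N(f)\leqslant y_{n^i}(f)$ and $x_{n^i}(f)\leqslant x_1(f)$. Summing over $0\leqslant i<m$, we find that
$$m\,y_N(f)\leqslant mc^px_1(f)+\frac{z_1(f)-z_{n^m}(f)}{\eta}\leqslant\Bigl(mc^p+\frac{2\lambda^p}{\eta}\Bigr)x_1(f).$$
Since $F$ and $f$ were arbitrary and $\eta$ depends on neither,
$$b_{p,N}(\FF)^p\leqslant c^p+\frac{2\lambda^p}{\eta m}\qquad\text{whenever $n^m$ divides $N$.}$$

Finally, for $M\in\nn$, use \eqref{pad} with $N=n^m\lceil M/n^m\rceil$. With $m$ fixed, $N/M\to1$ as $M\to\infty$, so
$$\limsup_M b_{p,M}(\FF)^p\leqslant c^p+\frac{2\lambda^p}{\eta m}.$$
Letting $m\to\infty$ gives \eqref{goal} and completes the proof of the theorem. \qed

\section{The quantity $c(\FF)$}

Following \cite{Causey}, let $c(\FF)$ be the supremum of all $c>0$ such that $\FF$ $(c,D)$-factors $2^n$ for every $D>1$ and every $n\in\nn$. Set $c(\FF)=0$ if there is no such $c$.

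\begin{corollary}\label{sharp}
For every $1<p<\infty$,
$$c(\FF)=\lim_n a_n(\FF)=\inf_n a_n(\FF)=\lim_n b_{p,n}(\FF)=\inf_n b_{p,n}(\FF).$$
\end{corollary}

\begin{proof}
Letting $D\downarrow1$ in \eqref{lower} and using \eqref{compare}, we get $c(\FF)\leqslant a_n(\FF)\leqslant b_{p,n}(\FF)$ for all $n$. If $c>c(\FF)$, then there are $D>1$ and $n\in\nn$ such that $\FF$ does not $(c,D)$-factor $2^n$, so \eqref{goal} holds. Hence $\limsup_n b_{p,n}(\FF)\leqslant c(\FF)$.
\end{proof}

The equalities involving $a_n(\FF)$ are due to Causey \cite[Section 5]{Causey}, who proved them by a separate argument using concentration of measure and a self-improvement lemma. For $b_{p,n}(\FF)$, Corollary \ref{sharp} removes the factor $2^{1/p-1}$ from the estimate $c(\FF)\geqslant2^{1/p-1}\limsup_n b_{p,n}(\FF)$ of \cite[Remark 4.1]{Causey}.

\end{document}
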